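# Chvátal's theorem for Hamiltonian Berge cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $r\ge3$ and $n\ge\max\{2r+3,30\}$ we determine exactly which degree sequences force a Hamiltonian Berge cycle in an $n$-vertex $r$-uniform hypergraph. In this range this solves a problem of Salia. His conjectured Chvátal-type sufficient condition holds for $r=3$, $n\ge30$, and fails for every $r\ge4$. We also obtain the exact Erdős-type edge bound for both parities of $n$, and extend the Fan-type theorem of Chen and Liu from $r=3$ to all $r$.

## 1. Introduction

An *$r$-graph* is a simple $r$-uniform hypergraph. It is *Hamiltonian* if its vertices have a cyclic order whose consecutive pairs can be assigned distinct edges containing them. We write $d(u)$ for degree and $d(u,v)$ for codegree. Degree sequences are nondecreasing, and one *dominates* another if it is pointwise at least as large. A sequence $d_1\le\dots\le d_n$ is *$r$-Hamiltonian* if every $r$-graph whose degree sequence dominates it is Hamiltonian.

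Chvátal [3] characterized the $2$-Hamiltonian sequences. For $r\ge3$ only sufficient conditions were known. Kostochka, Luo and McCourt [5] found the sharp minimum degree, which is $\binom{\lfloor(n-1)/2\rfloor}{r-1}+1$ for $n>2r$. Salia [6] strengthened this to a sharp Pósa-type condition, from which Wang, Gerbner and Zhao [7] derived edge bounds. Chen and Liu [2] proved a Fan-type theorem for $r=3$.

Salia asked for a necessary and sufficient condition, and remarked that even conjecturing one is challenging. He conjectured [6, Conjecture 1 of the arXiv version] that for $n>2r$ the following conditions suffice:
$$d_i>i\quad(1\le i<r),\tag{1}$$
$$d_i\le\tbinom i{r-1}\ \Longrightarrow\ d_{n-i}>\tbinom{n-i-1}{r-1}\quad(r\le i<n/2),\tag{2}$$
together with, for even $n$, a further condition that implies
$$d_{n/2+1}>\tbinom{n/2-1}{r-1}+1.\tag{3}$$

For $k\ge1$, $0\le t\le k$ and $2k-t<n$, let $\mathcal C(k,t)$ be the following family of $r$-graphs. Partition the vertices into $L,X,Q$ with $|L|=k$ and $|X|=k-t$. Take all $r$-subsets of $X\cup Q$, all $r$-sets with one vertex in $L$ and the rest in $X$, and at most $t$ arbitrary *extra* edges. Without the extra edges, the degrees in $L,Q,X$ are respectively
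$$\tbinom{k-t}{r-1},\qquad \tbinom{n-k-1}{r-1},\qquad \tbinom{n-k-1}{r-1}+k\tbinom{k-t-1}{r-2}.$$
No member is Hamiltonian. Deleting $X$ and the extra edges leaves at least $k+1$ components, but would cut a Hamiltonian cycle into at most $k$ arcs.

**Theorem 1.** *Let $r\ge3$ and $n\ge\max\{2r+3,30\}$. A sequence $d_1\le\dots\le d_n$ is $r$-Hamiltonian if and only if it is not dominated by the degree sequence of a member of*
$$\mathcal C(k,0)\ \ (r\le k<n/2),\qquad \mathcal C(k,1)\ \ (r<k\le n/2),\qquad\text{or}\qquad \mathcal C(k,k)\ \ (1\le k\le r+1).$$

The first family, and special members of the other two, are Salia's sharpness examples. We make no claim for smaller $n$.

**Corollary 2.** *For $r=3$ and $n\ge30$, conditions (1), (2) and, for even $n$, (3) force Hamiltonicity. Thus Salia's conjecture holds in this case. It fails for every $r\ge4$ and every odd $n\ge3r$.*

*Proof.* Let $r=3$. We check that every listed hypergraph violates a condition.

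- $\mathcal C(k,0)$ violates (2) at $i=k$, and $\mathcal C(n/2,1)$ violates (3).
- In $\mathcal C(k,1)$ with $k<n/2$, the extra edge has at most one vertex in $Q$ or at most one in $L$. Then (2) fails at $k$ or $k-1$, respectively.
- In $\mathcal C(k,k)$, condition (1) forces $k\ge3$ and puts at least $3k-1$ incidences of extra edges in $L$. Then (2) fails at $k$.

For $r\ge4$, take the member of $\mathcal C(r+1,1)$ whose extra edge has two vertices in $L$ and $r-2$ in $Q$. Here $d_1=r$ and $d_r=r+1$. All vertices outside $L$ have degree at least $\binom{n-r-2}{r-1}$, and $2r-2\ge r+2$ of them have larger degree. So (1) and (2) hold. ∎

**Corollary 3.** *Let $r,n$ be as in Theorem 1 and $r<j<n/2$. The maximum number of edges in a non-Hamiltonian $r$-graph with minimum degree greater than $\binom{j-1}{r-1}$ is*
$$\max_{j\le k<n/2}\left[\tbinom{n-k}r+k\tbinom k{r-1}\right].$$

The bound in [7] is exact for odd $n$, but for even $n$ its last term has an additional $n/2-1$.

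*Proof.* The bracket is the size of $\mathcal C(k,0)$. A member of $\mathcal C(k,1)$ with the required minimum degree has $k>j$ and is no larger than $\mathcal C(k-1,0)$. Such a member of $\mathcal C(k,k)$ has $k=j=r+1$ and is no larger than $\mathcal C(k,0)$. ∎

The *shadow* of $H$ is the graph of pairs contained in an edge. Call a vertex *light* if its degree is at most $\binom{\lfloor(n-1)/2\rfloor}{r-1}$, and *heavy* otherwise.

**Theorem 4.** *Let $r\ge4$ and $n\ge\max\{2r+3,30\}$. Let $H$ be an $r$-graph with 2-connected shadow that stays connected after deleting any one edge. Suppose that no two light vertices are at distance two in the shadow, and that every shadow pair with a light end has codegree at least $r-1$. Then $H$ is Hamiltonian.*

The corresponding statement for $r=3$ is the theorem of [2].

We saturate $H$ with auxiliary pairs, in the spirit of the Bondy–Chvátal closure [1]. The main tool is a forest of forbidden pairs at the end of a spanning path. The switch that produces it is Salia's "Permutation 3" [6].

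From now on, $H$ is a non-Hamiltonian $r$-graph with $r\ge3$ and $n\ge\max\{2r+3,30\}$.

## 2. Saturation

Let $G$ be a graph on $V(H)$. A *tour* is a cyclic order of $V(H)$ in which the consecutive pairs outside $G$ are assigned distinct edges of $H$ containing them. A *spanning path* is defined in the same way from a linear order.

Fix an edge-maximal $G$ with no tour. Adjacency, cliques, the neighbourhoods $N(v)$ and $N[v]$, and the degree $g(v)$ refer to $G$. Put $\overline N(v)=V(H)\setminus N[v]$. Let $S$ be the set of *universal* vertices, those with $g(v)=n-1$.

**(G1)** *Nonadjacent vertices are joined by a spanning path. Every such path uses every edge containing both.* This follows from maximality and the absence of tours.

**(G2)** *If every pair in $K$ lies in at least $r-1$ edges inside $K$, then $K$ is a clique.* An edge contains at most $r-1$ consecutive pairs of a cyclic order. By Hall's theorem, the consecutive pairs inside $K$ can be assigned distinct edges inside $K$. So adding all pairs of $K$ creates no tour.

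**(G3)** *For $r=3$, a pair lying in three edges belongs to $G$, and if two pairs of an edge belong to $G$ then so does the third. For $r=4$ and $h\in S$, a pair lying in three edges through $h$ belongs to $G$.* Indeed, a spanning $x$–$y$ path can use $\{x,y,z\}$ or $\{x,y,z,h\}$ only for its first or last pair. Now apply (G1).

In particular, for $r=3$ and $h\in S$,
$$d(w)\le\tbinom{g(w)}2+2(n-1-g(w)),\qquad d(w,h)\le g(w)-1.\tag{4}$$

Let $P=v_1\dots v_n$ be a spanning path from $u=v_1$ to $v=v_n$. If $v_iv_{i+1}\notin G$, let $e_i$ be its assigned edge. Define the *$u$-spare* edges recursively:

- every unused edge through $u$ is $u$-spare;
- $e_i\ni u$ is $u$-spare if $v_iv_{i+1}$ lies in a $u$-spare edge.

A $u$-spare edge can be made unused by shifting $u$-spare edges along a chain, without changing the vertex order. Hence it does not contain $v$. Define $v$-spare edges symmetrically. One spare edge of each kind can be made unused simultaneously, while all edges of neither kind stay in place.

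A pair is *$u$-available* if it belongs to $G$ or lies in a $u$-spare edge, and likewise for $v$. Put
$$A=\{i:uv_{i+1}\text{ is }u\text{-available}\},\qquad A'=\{i:u\in e_i,\ e_i\text{ is not }u\text{-spare}\},$$
$$B=\{i:v_iv\text{ is }v\text{-available}\},\qquad B'=\{i:v\in e_i,\ e_i\text{ is not }v\text{-spare}\}.$$

When we display a tour, dots follow $P$ in either direction, and $[e]$ names the edge assigned to a new pair. Other new pairs belong to $G$ or receive spare edges. The order $v_1,\dots,v_i,v_n,\dots,v_{i+1}$ shows that
$$A\cap(B\cup B')=\varnothing=B\cap(A\cup A').\tag{5}$$
Also, $A'\cap B'$ indexes exactly the edges containing both $u$ and $v$. By (5), $g(u)+g(v)\le n-1$, and hence $|S|<n/2$.

## 3. Counting the edges at an endpoint

Let $A\subseteq I\subseteq[n-1]$, and let $x$ be the least positive integer outside $I$. Call $I$ *admissible* for $u$ if $x\in B\cup B'$ or no element of $I$ exceeds $x$. Put $W=W_u=\{v_{i+1}:i\in I\}$. Then $N(u)$ and all $u$-spare edges lie in $W+u$.

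Everything in this section has a mirror image for $v$. There we use sets $J\supseteq B$ and $W_v=\{v_i:i\in J\}$.

**Lemma 5.** *If $I$ is admissible, there is a forest $F$ on $W+u$ with one edge $\pi_i$ for each $i\in I\cap A'$. The later end of $\pi_i$ is $v_{i+1}$, and no $\pi_i$ is $u$-available.*

*Proof.* For $i<x$ put $\pi_i=v_iv_{i+1}$. This pair is unavailable by the definition of $A'$.

For $i>x$ put $\pi_i=v_bv_{i+1}$, where $b=x-1$ if $x\in B$ and $b=x$ otherwise. If this pair were available, then
$$v_{b+1},\dots,v_i,[e_i],v_1,\dots,v_b,v_{i+1},\dots,v_n$$
would be a tour. It is closed by the $v$-available pair $vv_x$ or by $e_x$.

All these pairs lie in $W+u$ and have distinct later ends, so they form a forest. ∎

Call the edges $e_i$ with $i\in A'\setminus I$ *discarded*. Let $D$ count the other edges through $u$, and let $D_h$ count those of them that contain $h$. Put $f(a)=\max\{a,\binom a{r-1}\}$.

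**Lemma 6.** *Let $I$ be admissible.*

*(a) $D\le f(|I|)$ unless $u$ is* singular *for $I$. This means that $D=f(|I|)+1$, $S=\varnothing$ and $1\in I\subseteq A'$; that $|I|\ge r$, with equality if $r\ge4$; that the $u$-spare edges are exactly the $r$-sets through $u$ in $W+u-v_2$; and that one of the following holds.*

- *(S1) $x=2\in B'\setminus B$.*
- *(S2) $x=3\in B$, and there is a spanning path $P'=v_2v_1v_3\dots v_n$ whose set $A(P')$ contains an index $l\notin I$. It has the same $e_3,e_4,\dots$, the same $v$-spare edges, and the same sets $B,B'$ as $P$.*

*(b) Let $r\ge4$, $h\in S$ and $k\ge\max\{|I|,r\}$. Then $D_h\le\binom{k-1}{r-2}+1$. Equality requires that $S=\{h\}$, that $r=4$ or $k=r$, and that two of the counted edges meet $\overline N(v)-u$.*

*(c) If $r\ge4$, $|I|>r$ and $I\cap A'\ne\varnothing$, then $D\le\binom{|I|}{r-1}-\binom{|I|-2}{r-3}+3$.*

*(d) Let $r=3$, $|I|\ge4$ and $D=\binom{|I|}2$. If $x=1$, then $I\cap A'=\varnothing$. If $|I\setminus A'|\ge2$, then every pair of $W$ outside $F$ forms a $u$-spare edge with $u$.*

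*Proof.* Let $T=\varnothing$, or $T=\{h\}$ for (b). Put $q=r-1-|T|\ge2$, $W_T=W\setminus T$ and $a=|W_T|$. Let $F_T$ consist of the $\pi_i$ with $T\subseteq e_i$, and let $\tau$ be their number. Since $F$ avoids $S$, we have $\tau\le a$.

Call a $q$-set $R\subseteq W_T$ *blocked* if $R+u$ contains an edge of $F_T$, and let $\beta$ count the blocked sets. By Lemma 5, the number of undiscarded edges containing $T+u$ is at most
$$\tbinom aq-\beta+\tau.\tag{6}$$
If $a\le q$, this is at most $a$. So assume $a>q$ and $\tau\ge1$.

Let $F^*$ be the graph on $W_T$ consisting of $F_T-u$ and all pairs that meet an $F_T$-neighbour of $u$. The blocked sets are those containing an edge of $F^*$. If $u$ has an $F_T$-neighbour, then $F^*$ contains a spanning star. So $F^*$ has at least $\tau$ edges, unless $F_T$ is a spanning star of $W_T+u$ centred in $W_T$.

- If $q=2$, then $\beta$ is the number of edges of $F^*$.
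- If $a=q+1$, then $\beta$ is $a$ minus the number of vertices common to all edges of $F^*$.
- If $q\ge3$ and $a\ge q+2$, one edge blocks $\binom{a-2}{q-2}$ sets, and a second blocks at least $\binom{a-3}{q-2}\ge a-3$ more. Hence $\beta\ge\tau+\binom{a-2}{q-2}-3\ge\tau$. This proves (c).

Thus $\beta\ge\tau$ unless $F_T$ is such a star and $q=2$ or $a=q+1$. In that case $\beta=\tau-1$, $\tau=a\ge3$ and $S=T$. Each $e_i$ with $i\in A'$ and $i\ge2$ contains $v_i\in\overline N(v)-u$. This proves (b).

For (d), if $x=1$ then $F$ is a star at $u$. So $D\le\binom{a-\tau}2+\tau$, which forces $\tau=0$. If $\tau\le a-2$, equality in (6) forces $\beta=\tau$, and every unblocked pair gives a spare edge. Moreover $F$ avoids $u$, since otherwise $\beta\ge a-1$.

For (a), suppose $D>f(|I|)$. Then $F$ is a spanning star centred in $W$, and all unblocked sets give spare edges. By the construction of $F$, the centre is $v_2$ and $b=2$. So either (S1) holds or $x=3\in B$.

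In the latter case both $e_1$ and $e_2$ contain $u$ and $v_2$. As they are distinct, we can write $\{e_1,e_2\}=\{e',e''\}$ with $v_{l+1}\in e'$ for some $l\ge3$. If $l\in I$, then
$$v_3,\dots,v_l,[e_l],u,[e''],v_2,[e'],v_{l+1},\dots,v_n$$
is a tour. So $l\notin I$.

All $u$-spare edges are unused, because $A\subseteq A'$. One of them contains $uv_3$. Hence $P'=v_2,[e''],u,v_3,\dots,v_n$ is a spanning path avoiding $e'$, and $l\in A(P')$. The same argument with $l=n-1$ shows that $v\notin e_1\cup e_2$. So the $v$-spare edges and $B,B'$ are unchanged. ∎

If $u$ is singular, **no two vertices of $W-v_2$ are consecutive on $P$**, since the edge between them would be $u$-spare. In (S2), applying (5) to $P'$ gives $l\notin B\cup B'$.

**The standard partition.** Put
$$I=\big((A\cup A')\setminus B'\big)\cup\{i:i<\min(B\cup B')\},\qquad J=[n-1]\setminus\big(I\cup(A'\cap B')\big).$$
The least index outside $I$ is $\min(B\cup B')$. The greatest index outside $J$ lies in $A\cup A'$ or precedes all of $J$. So $I$ is admissible for $u$ and $J$ is admissible for $v$. Only edges containing both $u$ and $v$ are discarded, and
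$$|I|+|J|+d(u,v)=n-1.\tag{7}$$

Call $u\in\overline N(v)$ *$k$-small* if $d(u)\le f(k)$ and, when $k\ge r\ge4$, the following holds for each $h\in S$. Either $d(u,h)\le\binom{k-1}{r-2}$, or $d(u,h)$ is one larger and two edges through $u$ and $h$ meet $\overline N(v)-u$.

**Lemma 7.** *(a) If $k\ge n-1-|B|$, then $u$ is $k$-small. In particular $d(u)\le f(n-1-g(v))$.*

*(b) Suppose $k=n-2-|B|$ and $u$ is not $k$-small. Then the greatest index $p\notin B$ lies in $A\cup A'$, for $P$ or for a path $P'$ as in (S2). So $B$ is admissible for $v$ in that path.*

*Proof.* For (a), apply Lemma 6 with $I=[n-1]\setminus B$. Nothing is discarded, and neither (S1) nor (S2) can hold. For (b), if $p\notin A\cup A'$, use $I=[n-1]\setminus(B+p)$. Again nothing is discarded, so $u$ is singular. This forces (S2) with $l=p$. ∎

**Proposition 8.** *Let $r\ge4$, $m\ge n/2$ and $k=n-1-m$. Suppose $d(v)>\binom{m-1}{r-1}$ and $u$ is not $k$-small. Then $N[v]$ is a clique of size $m$. Every edge through $v$ not contained in $N[v]$ is some $e_i$ with $i\notin A\cup B$.*

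*Proof.* Note that $m\ge\max\{r+2,15\}$. Lemma 7 gives $|B|\le m-1$. Equality holds, because $d(v)\le\binom{|B|}{r-1}+n-1$ and $\binom{m-2}{r-2}\ge\binom{m-2}2\ge n$. So $B$ is admissible for $v$, with at most $c=k+1-|A|$ discarded edges.

Put $\lambda=\binom{m-3}{r-3}$. We claim that $c\le\lambda-r+1$. For $r\ge5$ this follows from $\lambda\ge2m$. If it fails for $r=4$, then $k\ge m-6\ge9$ and $|A|\le5$. But then $d(u)\le10+(k+1)\le\binom{k-1}2$, so $u$ is $k$-small.

Lemma 6(c) now forces $B\cap B'=\varnothing$. So fewer than $c$ of the $r$-sets through $v$ in $W_v+v$ are missing from $H$. Each pair of $W_v+v$ therefore lies in at least $\lambda-c\ge r-1$ edges inside this set. By (G2) it is a clique, and so it equals $N[v]$. ∎

## 4. Proof of Theorem 1: the first two cases

We must show that $H$ is *dominated*, meaning that a listed hypergraph dominates its degree sequence. We may assume that $H$ has minimum degree at least $2$, since otherwise it lies in a member of $\mathcal C(1,1)$. Our bound on $n$ gives
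$$\tbinom{n-r-2}{r-2}\ge r(r+1).\tag{8}$$

**Observation 9.** *Let $1\le j\le r$. If $j$ vertices have degree at most $j$ and all degrees are at most $\binom{n-j-1}{r-1}$, then $H$ is dominated. The second hypothesis is automatic if $j+1$ vertices have degree at most $j$.*

For $j<r$, use $\mathcal C(j,j)$ with $j$ extra edges containing $L$. For $j=r$, use $\mathcal C(r,0)$. The last statement follows from (8).

Let $m$ be the least integer such that every $w\notin S$ has $g(w)\le m$ and $d(w)\le f(m)$.

### Case I: $m<n/2$

Put $k=\lfloor(n-1)/2\rfloor\ge\max\{r+1,14\}$. Since $|S|\le k$, the hypergraph $\mathcal C(k,0)$ dominates $H$ provided that
$$d(h)\le\tbinom{n-k-1}{r-1}+k\tbinom{k-1}{r-2}\quad\text{for all }h\in S.\tag{9}$$
Fix $h$, and call $w\notin S$ *good* if $d(w,h)\le\binom{k-1}{r-2}$. If there are $k$ good vertices, (9) holds. By (4), this covers $r=3$.

If $r=4$ and $S=\{h\}$, then (G3) and convexity give
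$$d(w,h)\le\tbinom{g(w)-1}2+2(n-1-g(w))\le\tbinom{k-1}2+2k+2\le\tfrac32\tbinom{k-1}2.$$
Hence $d(h)=\frac13\sum_wd(w,h)\le(k+\frac12)\binom{k-1}2$, which implies (9).

In the remaining situation there is a vertex $v\notin S$ that is not good, and it has a non-neighbour $u$ that is not good. For any such $u$, take the standard partition of a spanning $u$–$v$ path.

At most two edges contain $u,v,h$ if $r=4$, and at most $n-1$ do if $r\ge5$. In both cases this is less than $\binom{k-2}{r-3}$. So Lemma 6(b) gives $|I|,|J|\ge k$. Equality in Lemma 6(b) is impossible for this $k$, so (7) forces
$$n=2k+2,\qquad |I|=|J|=k,\qquad d(u,v)=1.$$

Thus $d(v,h)\le\binom{k-1}{r-2}+1$, and every $u\in\overline N(v)$ lies in at most $\binom{k-1}{r-2}$ edges through $h$ that avoid $v$. Counting at $v$ and at $k+1$ of its non-neighbours gives
$$d(h)\le\tbinom{k-1}{r-1}+(k+2)\tbinom{k-1}{r-2}+1\le\tbinom{k+1}{r-1}+k\tbinom{k-1}{r-2}.$$
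This is (9), and Case I is complete.

From now on $m\ge n/2$ and $k=n-1-m$. Call $v\notin S$ *extremal* if $g(v)=m$ or $d(v)>\binom{m-1}{r-1}$. Such a vertex exists. It has at least $k$ non-neighbours. By (5) or Lemma 7(a), each non-neighbour $w$ has $g(w)\le k$. In particular $|S|\le k$.

### Case II: some extremal $v$ has only $k$-small non-neighbours

Put $L=\overline N(v)$. Since the minimum degree is at least $2$, we have $k\ge2$.

*Suppose $k\ge r$.* Again it suffices to prove (9). This is immediate if $d(w,h)\le\binom{k-1}{r-2}$ for all $w\in L$, which covers $r=3$. Otherwise some $w\in L$ exceeds this bound by one.

If $|L|=k$, share each edge through $h$ that meets $L$ equally among its vertices in $L$. Each vertex receives at most $\binom{k-1}{r-2}$, so (9) holds.

If $|L|>k$, choose $k+1$ vertices of $L$, including $w$, so that two edges through $w$ and $h$ each contain another chosen vertex. Then
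$$d(h)\le\tbinom{m-1}{r-1}+(k+1)\left(\tbinom{k-1}{r-2}+1\right)-2.$$
This gives (9), since $\binom{k-1}{r-2}+k-1\le\binom k{r-2}\le\binom{m-1}{r-2}$.

*Suppose $k<r$.* By Observation 9 we may assume $|L|=k$ and $S\ne\varnothing$. For $u\in L$, apply Lemma 5 to a spanning $u$–$v$ path with $I=[n-1]\setminus B$. Here $|I|\le k\le r-1$.

If there is a $u$-spare edge, it equals $W+u$. Then $F$ has no edges and $d(u)=1$, which is excluded. So there is none, and $d(u)\le|I|-1\le k-1$ because $F$ avoids $S$. Observation 9 with $j=k-1$ finishes this case.

### Case III: every extremal vertex has a non-neighbour that is not $k$-small

By Lemma 7(a),
$$g(w)\le m-1\quad\text{for all }w\notin S.\tag{10}$$
So extremal vertices have degree greater than $\binom{m-1}{r-1}$. Section 5 shows that $H$ is dominated if $N[v]$ is a clique of size $m$ for some extremal $v$. By Proposition 8, this completes the proof for $r\ge4$. Section 6 handles $r=3$.

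## 5. The clique case

Let $v$ be extremal and let $K=N[v]$ be a clique of size $m$. Put $L=\overline N(v)$, so $|L|=k+1$. By (10), no vertex of $K\setminus S$ has a neighbour in $L$. Some edge through $v$ meets $L$.

**Step 1: the shape of a path.** Let $u\in L$ not be $k$-small, and let $P$ be a spanning path from $u$ to a vertex of $K$. By Lemma 7(a), $I_0=[n-1]\setminus B$ is the set of indices of the vertices of $L$. Put $p=\max I_0$.

By Lemma 7(b), $B$ is admissible for $v_n$. Its forest lies in the clique $K$, so it has no edges. Hence
$$\text{every edge that contains }v_n\text{ and meets }L\text{ is some }e_i\text{ with }i\in I_0\cap B'.\tag{11}$$
Moreover,
$$j<p\ \text{ and }\ j\in B\cup B'\quad\Longrightarrow\quad v_{j+1}\in L.\tag{12}$$
Otherwise, work in whichever of $P,P'$ has $p\in A\cup A'$. One of the following is then a tour:
$$v_1,[e_p],v_p,\dots,v_{j+1},v_{p+1},\dots,v_n,v_j,\dots,v_1,$$
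$$v_1,v_{p+1},\dots,v_{j+1},v_{p+2},\dots,v_n,v_j,\dots,v_1.$$

Now let $P$ end at $v$, and put $Z=\{v_{p+1},\dots,v_n\}$. We may reorder $Z$ arbitrarily, as long as its first vertex is $v_{p+1}$ or lies in $e_p$. Call a vertex *free* if it can be made last in this way. These reorderings preserve $A$ and the $u$-spare edges. Indeed, if $v_{p+1}$ can move, then all of $Z$ is free and $e_p$ is never $u$-spare.

By (11), the edges that meet $L$ and contain a free vertex are the $e_i$ with $i$ in a nonempty set $M\subseteq I_0\setminus A$. By (12) and the definition of free vertices,
$$\text{every non-free vertex of }K\text{ is }v_{i+1}\text{ for some }i\in I_0\setminus M.\tag{13}$$
After reordering $Z$ so that $\min M\in B'$, the set $I_0\setminus M'$ is admissible whenever $\min M\in M'\subseteq M$.

If $k>r$, then $|M|=1$. Otherwise Lemma 6 with $|M'|=2$ gives $d(u)\le f(k-1)+3\le f(k)$. For $r\ge4$ it also gives $d(u,h)\le\binom{k-2}{r-2}+3\le\binom{k-1}{r-2}$. So $u$ would be $k$-small.

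**Step 2: the first vertex of $K$.** *Suppose $S=\varnothing$, $z=\min B<p$, and $u\in e_i$ for all $i\in I_0$ with $i>z$. Then $e_{z-1},e_z\subseteq L+v_z$.*

Suppose one of these edges contains $y\in K-v_z$. By (12), either $y=v_{i+1}$ with $i\in I_0$ and $z<i<p$, or $y\in Z$. In the latter case put $i=p$ and list $Z$ starting with $y$. One of the following is a tour:
$$v_z,\dots,v_i,[e_i],v_1,\dots,v_{z-1},[e_{z-1}],y,\dots,v_n,$$
$$v_z,\dots,v_1,[e_i],v_i,\dots,v_{z+1},[e_z],y,\dots,v_n.$$

**Step 3: $k\ge r$, and $|M|=1$ for some $u$ and $P$.** Let $e$ be the edge indexed by $M$. It contains $v$. We claim that every $w\in L$ satisfies the $k$-small bounds in $H-e$.

We may assume that $w$ is not $k$-small. Apply Step 1 to a spanning $w$–$v$ path. There $e=e_i$ with $i\in I_0\cap B'$. The set $I=I_0-i$ is admissible, and only $e$ can be discarded. By Lemma 6, it suffices to show that $w$ is not singular.

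Suppose it is. Every index outside $I$ lies in $B\cup B'$, so (S1) holds, with $i=2$ and $S=\varnothing$. No two vertices of $W-v_2$ are consecutive, so $W-v_2\subseteq K$.

If $r=3$ and $k\ge4$, each vertex of $W-v_2$ has codegree at least $k-1\ge3$ with $w$. This contradicts (G3).

So $k=r$. By (12), $v_3,v_5\in L$ and $v_4,v_6\in K$. By Step 2, $e_4$ has $r-1$ vertices in $L$. Only $r-2$ vertices of $L$ follow $v_4$, and $v_1\notin e_4$ by (5). So $e_4$ contains $v_3$ or $v_2$. This gives, respectively, the tour
$$v_4,[e_3],v_1,v_2,v_3,[e_4],v_5,\dots,v_n\quad\text{or}\quad v_4,v_3,v_2,[e_4],v_5,[e_5],v_1,v_6,\dots,v_n.$$
The claim follows.

By (13), some $k$-set $X\subseteq K-v$ contains all non-free vertices of $K$. In $H-e$ we have the following.

- Vertices of $L$ have degree at most $\binom k{r-1}$.
- Vertices of $K\setminus X$ lie in no edge meeting $L$.
- Vertices of $X$ lie in at most $(k+1)\binom{k-1}{r-2}$ edges meeting $L$. For vertices outside $S$ this follows from (11). For vertices in $S$ it follows from (4) or from the sharing argument of Case II.

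So $H$ is dominated by the member of $\mathcal C(k+1,1)$ with extra edge $e$.

**Step 4: the remaining case.** Now $k\le r$, and $|I_0\setminus M|\le r-1$ for every choice of $u$ and $P$. By Observation 9 we may choose $u\in L$ with $d(u)\ge k+1$.

*No spanning $u$–$v$ path has a $u$-spare edge.* Indeed, take $I=I_0\setminus M$. Such an edge would equal $W+u$, so $F$ would have no edges and $d(u)\le1+|M|\le k$.

Hence $u\in e_i$ for all $i\in I_0$. It follows that $S=\varnothing$: a universal vertex would be $v_{i+1}$ with $i\in A\subseteq I_0$, and $e_i$ would be undefined.

Suppose $z=\min B<p$. The edge $e_{z-1}$ contains no $v_j\in L$ with $j>z$, and $e_z$ contains no $v_j$ with $j<z$. Otherwise we get, respectively, the tours
$$v_z,\dots,v_j,[e_{z-1}],v_{z-1},\dots,v_1,[e_j],v_{j+1},\dots,v_n,$$
$$v_z,\dots,v_{j+1},[e_j],v_1,\dots,v_j,[e_z],v_{z+1},\dots,v_n.$$
By Step 2, $2(r-1)\le k+1\le r+1$. So $r=k=z=3$ and $|M|\ge2$. For $i\in I_0$ with $1<i<p$, the edge $e_i=\{u,v_i,v_{i+1}\}$ misses $Z$. So $e_1$ contains some $y\in Z$. Then $y,[e_1],v_2,[e_2],v_1,[e_p],v_p,\dots,v_3$, followed by $Z-y$, is a tour.

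Therefore $L=\{v_1,\dots,v_{k+1}\}$. Suppose an edge $e^*$ other than $e_1,\dots,e_{k+1}$ contains some $v_j\in L$. It is unused, so it avoids $u$. Consider the path $v_j,\dots,v_1,[e_j],v_{j+1},\dots$, in which any vertex of $K-v_{k+2}$ can be put last. Since $e^*$ cannot close it, $e^*\subseteq\{v_2,\dots,v_{k+2}\}$.

As $k\le r$, the edge $e^*$ contains a consecutive pair $v_iv_{i+1}$. Replacing $e_i$ by $e^*$ makes $e_i$ a $u$-spare edge, a contradiction. So only $k+1$ edges meet $L$, and $H$ lies in a member of $\mathcal C(k+1,k+1)$. ∎

## 6. Case III for $r=3$

Let $v$ be extremal. If $k\le4$, then (4) and (10) force $g(v)=m-1$. Also, fewer than $10$ pairs in $N(v)$ fail to form an edge with $v$. The other pairs belong to $G$ by (G3). Two nonadjacent vertices of $N(v)$ would thus have degree sum at least $2(m-1)-10\ge n$ in $G$. So $N[v]$ is a clique and Section 5 applies.

Assume $k\ge5$. Call a nonadjacent pair $(u,v)$ *tight* if $d(u)>\binom k2$ and $d(v)>\binom{m-1}2$. Every extremal $v$ lies in a tight pair. Take a spanning $u$–$v$ path with its standard partition, and put $t=d(u,v)\le2$.

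**Claim 1.** *For a tight pair, $d(u)=\binom k2+1$ and $d(v)=\binom{m-1}2+1$. Moreover, one of the following holds:*

- *(i) $t=1$, $|I|=k$ and $|J|=m-1$;*
- *(ii) $m\ge k+2$ and $g(v)\le k$.*

*Proof.* Lemma 6(a) gives $|I|\ge k$ and $|J|\ge m-1$, so $t\le1$ by (7). If neither endpoint is singular, (7) gives (i) and the stated degrees.

Suppose $u$ is singular. Let $v_{j+1}$ be the last vertex of $W_u$, and put $R=W_u-v_2-v_{j+1}$. Then $|R|\ge3$. For $v_i\in R$ we have $i\notin I$. Also $i\notin B'$, since otherwise
$$v_{i+1},\dots,v_j,[e_j],v_1,\dots,v_i,v_{j+1},\dots,v_n,[e_i]$$
is a tour. So $i\in J\setminus B'$.

Put $l=2$ in case (S1), and take $l$ from (S2) otherwise. Then $l\in J\setminus B$. Since $I\subseteq A'$, the set $J-l$ is admissible for $v$, in $P$ or in $P'$. The vertex $v$ is not singular for it, as $J-l\not\subseteq B'$. Hence
$$d(v)\le f(|J|-1)+t+\mathbf 1[l\in B'].$$
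This forces $|J|=m$, $|I|=k$, $t=0$ and $l=2\in B'$. The stated degrees follow.

Apply Lemma 6(d) to $v$ and $J-2$. Its forest avoids $R$, because the indices of the vertices of $R$ lie outside $B'$ and precede $\max I$. So $\{v,y,z\}$ is an edge for all $y\in R$ and $z\in W_v-y$. By (G3), $W_v\subseteq N(v)$, and each $y\in R$ is adjacent to all of $W_v-y$, to $v$ and to $u$. Thus $g(y)\ge m$. But $y$ is not adjacent to its predecessor, contradicting (10).

If $v$ is singular, the mirror argument gives the stated degrees, $|J|=m-1$, and the mirror image of (S1). For $m=k+1$ it also gives the same contradiction. Otherwise, note that $N(v)\subseteq W_v-v_{n-1}$. The predecessors of these vertices have indices outside $J\cup\{n-2\}$, and there are only $k$ such indices. So (ii) holds. ∎

Let $Y=\{y:d(y)>\binom{m-1}2\}$. If $m\ge k+2$, Claim 1 shows that $Y$ is a clique.

Suppose $m\ge k+2$ and $|Y|\le k+1$. An extremal vertex has at least $k+1$ non-neighbours, each with $d\le\binom k2+1$ and $g\le k$. By (4) and (10), every degree in $H$ is at most $\binom{m-1}2+k(k+1)$. So $\mathcal C(k+1,0)$ dominates $H$.

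We may therefore assume that $m=k+1$ or $|Y|\ge k+2$. Then (i) holds for every tight pair and every path.

The common edge of $u$ and $v$ is $e_1$ or $e_{n-1}$. If it is $e_{n-1}$, Lemma 6(d) and (G3) show that $N[v]$ is a clique of size $m$, and Section 5 applies.

So let it be $e_1=\{u,q,v\}$, where $q=v_2$. In the same way, $N[u]=W_u+u$ is a clique of size $k+1$, and $e_1$ is the only edge through $u$ not inside it. If $m=k+1$, Section 5 applies to $u$.

Otherwise each $y\in Y\setminus N(u)$ forms a tight pair with $u$, and so lies in $e_1$. Hence $Y=N(u)\cup\{q,v\}$, and $(u,q)$ is tight. Let $s_1,\dots,s_k$ be the vertices of $N(u)$ in their order on $P$. Write $y^+$ and $y^-$ for successors and predecessors on $P$. No two of the $s_i$ are consecutive, by (5). The path $P^*=u,[e_1],v,v_{n-1},\dots,q$ has the same properties, with $q$ and $v$ exchanged.

Call $P$ *full* if $|J\setminus B'|\le1$, and likewise for $P^*$. They are not both full. Otherwise, for some $i<k$, the edge on $s_is_i^+$ contains $v$ and the edge on $s_{i+1}^-s_{i+1}$ contains $q$. These two edges complete the tour
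$$u,s_i,\dots,q,s_{i+1}^-,\dots,s_i^+,v,\dots,s_{i+1}.$$

Put $w=s_k^+$. The order $u,s_k,\dots,q,w,\dots,v,[e_1]$ shows that $w\ne v$ and that no $v$-spare edge contains $qw$. Both $q$ and $w$ lie in $W_v$. So if $P$ is not full, Lemma 6(d) puts $qw$ in the forest of $v$, which means that $v\in e_2$. Similarly, if $P^*$ is not full, then $q\in e_{n-1}$. By symmetry, assume $q\in e_{n-1}$.

The orders
$$u,s_i,\dots,q,[e_{n-1}],v_{n-1},\dots,s_i^+,v,[e_1]$$
show that no edge assigned to a pair $s_is_i^+$ contains $v$, and that no unused edge contains $v$ and $w$. The first fact gives $|J\setminus B'|\ge k$. By Lemma 6(d), $w$ then lies in at least $k-1$ $v$-spare edges. For $r=3$, only $e_{n-1}$ can be both used and $v$-spare. This contradicts the second fact and proves Theorem 1. ∎

## 7. Proof of Theorem 4

Fan's theorem [4] states that a 2-connected $n$-vertex graph is Hamiltonian if every pair at distance two contains a vertex of degree at least $n/2$. Heavy vertices have shadow degree at least $m=\lceil n/2\rceil$. So the shadow is Hamiltonian.

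Suppose $H$ is not, and take $G$ as in Section 2. Call a shadow pair *light* if it has a light end. As in (G2), the light pairs of any cyclic order can be assigned distinct edges. Hence some heavy vertices $u,v$ are nonadjacent in $G$.

For any such pair, apply Proposition 8 in both directions, together with Lemma 7(a). This gives:

$(*)$ $n=2m$, and $N[u]$ and $N[v]$ are cliques of size $m$. A spanning $u$–$v$ path has exactly one index $j\notin A\cup B$. The edge $e=e_j$ is the only edge through $u$ that leaves $N[u]$, and the only edge through $v$ that leaves $N[v]$.

Fix $u,v$ and the path $P$. Put $C=N(u)\cap N(v)$, $U=N[u]\setminus C$ and $U'=N[v]\setminus C$. Let $Z$ be the set of remaining vertices, so $|Z|=|C|$. By Lemma 7(a), vertices of $U\cup U'$ have $g\le m-1$. So $U$ and $U'$ are components of $G-C$.

*Every light pair, and every pair in an edge of $H-e$, belongs to $G$.* By $(*)$, every heavy $y\notin C$ lies in $e$, and $e$ is its only edge leaving $N[y]$. Vertices of $C$ have $g\ge m$. So a nonadjacent heavy pair lies in no edge except $e$.

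The codegree hypothesis puts each light vertex of $e$ in $C$, and makes it adjacent to the rest of $e$. So no light pair outside $G$ lies in $e$. By Hall's theorem, adding all light pairs to $G$ therefore creates no tour. The assertion follows from maximality.

If $C=\varnothing$, then $H-e$ is disconnected. So $C\ne\varnothing$.

*The set $Z$ is independent.* Each $v_i\in C$ has $i-1\in A$ and $i\in B$. So deleting $C$ and the pair $v_jv_{j+1}$ cuts $P$ into $|C|+2$ nonempty paths of $G$. Only the first lies in $U$: a later one starting at $v_i\in U$ would have $i-1\in A\cap(B+j)$. Similarly, only the last lies in $U'$. So the others are the single vertices of $Z$.

Suppose $v_i,v_l\in Z$ are adjacent, with $i<l$. If $j\notin\{i,l\}$, then $v_{i+1},v_{l+1}\in C$, and
$$u,\dots,v_i,v_l,\dots,v_{i+1},v,\dots,v_{l+1}$$
is a tour. The case $j\notin\{i-1,l-1\}$ is symmetric. Otherwise $j=i=l-1$, contrary to $v_jv_{j+1}\notin G$.

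Each light vertex of $Z$ thus has at least $r$ shadow neighbours, all in $C$. These neighbourhoods are disjoint, by the distance hypothesis. So at most $|C|/r$ vertices of $Z$ are light, and $Z$ contains a heavy vertex. By $(*)$ its degree in $G$ is $m-1$, so $|C|\ge m-1>r$.

All heavy vertices of $Z$ lie in $e\setminus\{u,v\}$. Hence $|C|-(r-2)\le|C|/r$, which is false for $|C|>r$. ∎
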